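\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title{The largest probability of a drawdown\\ for a martingale with a given terminal law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Blackwell--Dubins bound gives the largest probability with which a martingale with a given terminal law can reach a given level. We solve the corresponding problem for a fall from the running maximum, for every integrable terminal law and every continuous nondecreasing drawdown boundary. The answer is expressed through a renewal equation which contains a convex envelope. We construct an extremal martingale and superhedges whose costs decrease to the bound, and we give a closed formula for a class of unimodal laws.

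\medskip\noindent
\emph{Keywords:} drawdown, martingale inequalities, Skorokhod embedding, robust hedging, renewal equation, excursion theory.

\noindent
\emph{MSC:} 60G44, 60G40 (primary); 60J65, 60K05, 91G20 (secondary).
\end{abstract}

\section{Introduction and main results}

A classical question asks what the terminal law of a martingale reveals about its path. For the maximum, the answer goes back to Blackwell and Dubins \cite{BD}, Dubins and Gilat \cite{DG} and Az\'ema and Yor \cite{AY}. Since \cite{H,BHR}, such results have also been read as bounds on the price of an exotic option which hold in every model consistent with given call prices. Sharp bounds are now known for local time \cite{CHO}, for the crossing of two fixed barriers \cite{CO}, for a class of functions of the maximum and the terminal value \cite{HK}, and for the maximum given several marginals \cite{HOST}. There is also a general existence and duality theory \cite{BCH}, which leaves the value to be found in each particular problem.

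Less is known about drawdowns. The law of the maximum at the first drawdown of a diffusion is classical \cite{L}. For general martingales, Dubins, Gilat and Meilijson \cite{DGM} bound the expected maximal drawdown by $\sqrt2$ times the terminal standard deviation, and Os\k{e}kowski \cite{Os} gives weak type estimates for the diameter. These inequalities use a single moment of the terminal law. Carr, Zhang and Hadjiliadis \cite{CZH} replicate the claim which pays one unit in the event of a drawdown, but they need assumptions on the dynamics. To the best of our knowledge, the analogue of the Blackwell--Dubins bound for this claim has not been found. The difficulty is that the event is not determined by the maximum, the minimum and the terminal value: a drawdown may take place at any level, and the different levels compete for the same terminal mass.

In this paper we determine the sharp upper bound, with no assumption on the terminal law beyond a first moment. The lower bound is a different problem and is not treated here.

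Throughout, $\mu$ is a probability measure on $\bR$ with finite first moment and mean $x_0$. We write $\mu(f)=\int f\,d\mu$ and
\[
C(k)=\int(y-k)^+\mu(dy),\qquad P(k)=\int(k-y)^+\mu(dy)=C(k)+k-x_0 .
\]
Let $\cM$ be the class of c\`adl\`ag martingales $X=\{X_t:0\le t\le1\}$, on arbitrary filtered spaces satisfying the usual conditions, such that $X_0=x_0$ and $X_1$ has law $\mu$. Put $S_t=\sup_{r\le t}X_r$. Fix a continuous nondecreasing function $\xi:[x_0,\infty)\to\bR$ with $h(s):=s-\xi(s)>0$, and define
\[
\tau=\inf\{t: X_t\le\xi(S_t)\},\qquad V=\sup_{X\in\cM}\bP(\tau\le1),
\]
where $\inf\emptyset=\infty$. The choice $\xi(s)=s-d$ gives a drawdown of size $d$. The choice $\xi(s)=(1-\delta)s$, with $x_0>0$ and $0<\delta<1$, gives the loss of a fraction $\delta$ of the running maximum. A constant $\xi$ gives the Blackwell--Dubins problem for $-X$.

\bigskip

Our results involve a scale, a kernel and an envelope. The scale is
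\[
p(x)=\exp\left\{-\int_{x_0}^x\frac{dr}{h(r)}\right\},\qquad \rho(dx)=-dp(x)=\frac{p(x)}{h(x)}\,dx .
\]
Since $h(r)\le r-\xi(x_0)$, the function $p$ decreases to $p(\infty)=0$. For $s\ge x_0$, we say that $F$ is \emph{$p$-convex on $[s,\infty)$} if $F=\Phi\circ p$ for a convex function $\Phi:[0,p(s)]\to[0,\infty)$ with $\Phi(0)=0$. In that case $F$ and $F/p$ are nonincreasing, $F(\infty)=0$, and $F$ is continuous except possibly at $s$. We set
\[
g(F)=-h(s)F'_+(s)\in[0,\infty],
\]
where $F'_+$ is the right derivative. With $\xi^{-1}(y)=\inf\{r\ge x_0:\xi(r)>y\}$, the kernel is
\[
KF(x)=\frac1{h(x)}\int_{\xi(x)}^xF(\xi^{-1}(y))\,dy .
\]
This uses only the values of $F$ on $[x,\infty]$. Finally, for $\Psi:[x_0,\infty)\to[0,\infty)$, let $\cE_x\Psi$ be the largest $p$-convex function on $[x,\infty)$ which is dominated by $\Psi$. Raising the value of a convex function at an endpoint preserves convexity, so $\cE_x\Psi(x)=\Psi(x)$.

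\begin{thm}[The sharp bound]\label{T:bound}
{\rm(i)} There is exactly one function $\Psi:[x_0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{renewal}
\Psi(x)=\frac{C(x)}{h(x)}+K(\cE_x\Psi)(x),\qquad x\ge x_0 .
\end{equation}
It is the increasing limit of the iterates $\Psi_n$ of the right hand side, started from $\Psi_0=0$.

{\rm(ii)} For $s\ge x_0$ and $0\le m\le\Psi(s)$, let $F_{s,m}$ be the largest $p$-convex function on $[s,\infty)$ which is dominated by $\Psi$ and takes the value $m$ at $s$. Call $(s,m)$ \emph{admissible} if
\begin{equation}\label{adm}
\int_{\xi(s)}^{k\vee\xi(s)}\bigl\{m-F_{s,m}(\xi^{-1}(y))\bigr\}\,dy+\max\bigl\{x_0-k,\ g(F_{s,m})(s-k)\bigr\}\le C(k)
\quad\text{for all }k<s.
\end{equation}
Then
\[
V=\max\{m:(s,m)\text{ is admissible for some }s\ge x_0\},
\]
and $V$ is attained by a continuous martingale.
\end{thm}

\bigskip

Let $\cC$ be the cone of nonnegative convex Lipschitz functions on $\bR$, and let $\cH$ consist of those $f\in\cC$ for which
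\begin{equation}\label{dual}
\int_s^b\{1-f(\xi(r))\}\,\rho(dr)\le p(b)f(b),\qquad x_0\le s\le b<\infty .
\end{equation}

\begin{thm}[The cost of superhedging]\label{T:hedge}
For every $f\in\cH$ there is a bounded predictable strategy $\theta$, given by the model-independent rule \eqref{theta} below, or constant if $f(x_0)\ge1$, such that for every $X\in\cM$
\[
\ind_{\{\tau\le1\}}\le f(X_1)-\int_0^1\theta_t\,dX_t\quad\text{almost surely.}
\]
Moreover, $V=\inf_{f\in\cH}\mu(f)$.
\end{thm}

\bigskip

For the last result take $\xi(s)=s-d$ with $d>0$, so that $KF(x)=d^{-1}\int_x^{x+d}F(y)\,dy$. Write $\bar\mu(x)=\mu((x,\infty))$ and let $\Sigma_n$ be a sum of $n$ independent uniform variables on $[0,d]$. For $x\in\bR$ define
\[
R(x)=\frac1d\sum_{n\ge0}\bE\,C(x+\Sigma_n),\qquad G(x)=\sum_{n\ge0}\bE\,\bar\mu(x+\Sigma_n).
\]

\begin{thm}[A closed formula]\label{T:closed}
Let $\xi(s)=s-d$. For every $\mu$,
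\begin{equation}\label{closed}
V\le\inf_{a<k}\frac1{k-a}\left\{P(k)+\int_a^kR(y+d)\,dy\right\}.
\end{equation}
Suppose that $\mu$ has a density $\varphi$ which is nondecreasing on $(-\infty,x_0]$, that $\varphi\ge\bar\mu/d$ on $[x_0,\infty)$, and that $G(x_0)<1$. Then \eqref{closed} is an equality. Furthermore $V=R(s^*)$, where $s^*$ is the least $s\ge x_0$ for which
\[
\Delta_s(k):=P(k)-\int_{s-d}^{k\vee(s-d)}\{R(s)-R(y+d)\}\,dy\ge0\quad\text{for all }k\le s .
\]
\end{thm}

\begin{remark}
The extremal martingale is a Brownian motion run in three stages. The first carries mass $g(F_{s,m})$ to the level $s$. In the second, this mass runs until it either suffers a drawdown or reaches an independent random level, whose law is read off from $F_{s,m}$. The third completes the embedding of $\mu$. Thus a single threshold $s$ suffices, however irregular $\mu$ may be.

For $\xi(s)=s-d$ the proof gives $(1-q^n)\Psi\le\Psi_n\le\Psi$ with $q=1-e^{-1}$, for all $\mu$ and $d$. The envelope in \eqref{renewal} is inactive under the hypotheses of Theorem \ref{T:closed}, but it cannot be dropped in general. For example, if $e^{x/d}C(x)$ is nondecreasing on $[x_0,\infty)$, then substitution in \eqref{renewal} gives $\Psi=eC/d$ and $F_{s,m}(x)=me^{-(x-s)/d}$, while $R$ may be infinite.
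\end{remark}

\begin{remark}
Let $\mu$ be uniform on $[0,1]$ and let $(1+\log2)^{-1}\le d\le1$. Solving $G=\bar\mu+KG$ gives $G(x)=d(e^{(1-x)/d}-1)$ on $[1-d,1]$. Hence $G(1/2)\le(e-1)/2<1$ and Theorem \ref{T:closed} applies. The function $\Delta_d$ vanishes on $(-\infty,0]$ and satisfies $\Delta_d''\ge2-e^{1/d-1}\ge0$ on $(0,d)$, so $V\ge R(d)$. Taking $a=0$ and $k\downarrow0$ in \eqref{closed} gives the reverse inequality. Therefore
\[
V=R(d)=d\,e^{1/d-1}-1 .
\]
\end{remark}

\begin{remark}
The hypotheses of Theorem \ref{T:closed} hold for every symmetric log-concave density with $d\varphi(x_0)\ge1$. Indeed, the hazard rate is then at least $2/d$ on $[x_0,\infty)$, so that $K\bar\mu\le\frac12(1-e^{-2})\bar\mu$ there and $G(x_0)<2\bar\mu(x_0)=1$. For the standard normal law we obtain, as $d\to\infty$,
\begin{equation}\label{gauss}
V\sim\frac{2}{\sqrt{\pi c_0}}\,\frac{e^{-d^2/8}}{d^2},\qquad c_0=\max_{t\ge0}e^{-t}(t-1+e^{-t})\approx0.162 .
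\end{equation}
To see this, fix $\lambda>0$ and put $\eta=\varphi(d/2)$, $s=d/2+(2/d)\log(\lambda/d)$ and $k=s-d+2t/d$. The hazard rate is at least $\sqrt{2/\pi}$ on $[0,\infty)$, so $R\sim C/d$ uniformly there. Using $C(x)=P(-x)\sim\varphi(x)/x^2$ and $\bar\mu(x)\sim\varphi(x)/x$ as $x\to\infty$, we find, locally uniformly in $t\ge0$,
\[
R(s)\sim\frac{4\eta}{\lambda d^2},\qquad
\frac{\lambda d^3}{4\eta}\Delta_s(k)\to\lambda^2e^t-2(t-1+e^{-t}),\qquad
\frac{P'(k)}{R(s)}\to\frac{\lambda^2e^t}2 .
\]
Since $\Delta_s'\ge P'-R(s)$ and $P'$ increases, $\Delta_s$ is increasing beyond a fixed value of $t$. If $\lambda^2>2c_0$, it follows for large $d$ that $\Delta_s\ge0$, whence $V\ge R(s)$. If $\lambda^2<2c_0$, then $\Delta_s$ takes a negative value, and \eqref{closed} with $a=s-d$ gives $V<R(s)$. This proves \eqref{gauss}. By comparison, applying the Blackwell--Dubins bound to $X$ and $-X$ at level $d/2$ gives only the order $d^{-1}e^{-d^2/8}$.
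\end{remark}

\section{Proofs of main results}

We first describe a family of stopping rules for Brownian motion. We then show by duality that no martingale does better than the best of them, and finally we identify the best one. The use of linear programming duality in problems of this kind is well established; see for example \cite{DR}.

Under $\bP_s$, with $s\ge x_0$, let $B$ be a Brownian motion started at $s$. Write $\bar B$ for its running supremum, $\tau$ for its drawdown time and $T_b$ for its hitting time of $b$. The first identity below is Lehoczky's formula \cite{L}. We derive it by counting excursions which exceed a level-dependent height, as in the proof of \cite[Theorem 1]{KZ}.

\begin{lemma}\label{L:exc}
For $x_0\le s\le b<\infty$ we have $\bP_s(T_b<\tau)=p(b)/p(s)$ and, for continuous $f$,
\begin{equation}\label{ef}
e_f(s,b):=\bE_sf(B_{\tau\wedge T_b})=\frac1{p(s)}\left\{\int_s^bf(\xi(r))\,\rho(dr)+p(b)f(b)\right\}.
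\end{equation}
If $f(x)$ is either $(x-k)^+$ or $(k-x)^+$, then
\begin{equation}\label{ell}
e_f(s,b)-f(s)=\ell(s,b,k):=\frac1{p(s)}\int_{s\vee k}^{b\vee k}(k-\xi(r))^+\rho(dr).
\end{equation}
\end{lemma}

\begin{proof}
The excursions of $\bar B-B$, indexed by the value of $\bar B$, form a Poisson point process in which heights of at least $y$ occur at rate $1/y$. The event $\{T_b<\tau\}$ says that no excursion with index $r\in[s,b)$ reaches height $h(r)$. Its probability is $\exp\{-\int_s^bdr/h(r)\}$. Since $B_\tau=\xi(\bar B_\tau)$, we obtain \eqref{ef}.

The stopped process is a bounded martingale, so the two choices of $f$ give the same left hand side in \eqref{ell}. For $k\le s$ apply \eqref{ef} to $(k-x)^+$. For $k>b$ both sides vanish. For $s<k\le b$, optional stopping gives $\bE_s[B_{\tau\wedge T_b}-k;\,T_k<\tau]=0$. Hence
\[
\bE_s(B_{\tau\wedge T_b}-k)^+=\bE_s[(k-B_{\tau\wedge T_b})^+;\,T_k<\tau]=\ell(s,b,k).\qedhere
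\]
\end{proof}

Equip the Lipschitz functions with the norm $\|f\|=|f(\xi(x_0))|+\mathrm{Lip}(f)$. As $B_{\tau\wedge T_b}$ has mean $s$ and is at least $\xi(x_0)$,
\begin{equation}\label{norm}
|e_f(s,b)|\le(1+s-\xi(x_0))\|f\|.
\end{equation}
For $f\in\cC$, Jensen's inequality shows that $e_f(s,b)$ is nondecreasing in $b$ and at least $f(s)$. We define $e_f$ and $\ell$ at $b=\infty$ by their limits, so that both are continuous in $b\in[s,\infty]$.

To a finite measure $\pi$ on $[s,\infty]$ we associate the $p$-convex function
\[
F_\pi(x)=\frac1{p(s)}\int(p(x)-p(b))^+\,\pi(db),\qquad x\ge s .
\]
It satisfies $g(F_\pi)=\pi((s,\infty])$. By the integral representation of convex functions, every $p$-convex $F$ on $[s,\infty)$ with $g(F)<\infty$ is of this form, with $\pi(\{s\})=0$. Since $-dF_\pi(r)=\pi((r,\infty])\rho(dr)/p(s)$, Fubini's theorem gives, for $F=F_\pi$,
\begin{equation}\label{LF}
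\begin{split}
L_F(k):=\int\ell(s,b,k)\,\pi(db)&=\int_{s\vee k}^\infty(k-\xi(r))^+(-dF(r))\\
&=\int_{\xi(s\vee k)}^{k\vee\xi(s)}\{F(s\vee k)-F(\xi^{-1}(y))\}\,dy .
\end{split}
\end{equation}
We call $(s,F)$ \emph{feasible} if $s\ge x_0$, $F$ is $p$-convex on $[s,\infty)$, $g(F)<\infty$ and
\begin{equation}\label{feas}
L_F(k)+\max\{0,\ x_0-k,\ g(F)(s-k)\}\le C(k),\qquad k\in\bR .
\end{equation}
The pair $(x_0,0)$ is always feasible. Let $m^*$ be the supremum of $F(s)$ over feasible pairs. The next three lemmas show that
\begin{equation}\label{chain}
m^*\le V\le\inf_{f\in\cH}\mu(f)\le m^* .
\end{equation}

\begin{lemma}\label{L:embed}
If $(s,F)$ is feasible, then $g(F)\le1$ and there is a continuous $X\in\cM$ with $\bP(\tau\le1)\ge F(s)$.
\end{lemma}

\begin{proof}
Write $g=g(F)$ and $F=F_\pi$, where $\pi$ has total mass $g$. As $k\to-\infty$ we have $C(k)-(x_0-k)\to0$. Thus \eqref{feas} forces $g\le1$, and $g<1$ if $s>x_0$.

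Start $B$ at $x_0$. If $s>x_0$, run it until it hits $s$ or $(x_0-gs)/(1-g)$, and call the path active if it stops at $s$. If $s=x_0$, do not move, and call the path active with probability $g$ using an independent coin. In both cases the path is active with probability $g$, active paths satisfy $B=\bar B=s$, and the stopped position $Y$ satisfies
\[
\bE(Y-k)^+=\max\{0,\ x_0-k,\ g(s-k)\}.
\]

Next give each active path an independent level $b$ with law $\pi/g$, and let it continue until it hits $b$ or until $B=\xi(\bar B)$. This takes a finite time because $\xi\ge\xi(x_0)$. Inactive paths do not move. Let $\sigma$ be the time at which this second stage ends, and let $A$ be the event that the path is active and $B_\sigma=\xi(\bar B_\sigma)$. By Lemma \ref{L:exc} and the strong Markov property,
\begin{equation}\label{peak}
\bP(A,\ \bar B_\sigma>x)=F(s\vee x),\qquad x\in\bR,
\end{equation}
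and, for $n>s$,
\[
\bE(B_{\sigma\wedge T_n}-k)^+=\bE(Y-k)^++\int\ell(s,b\wedge n,k)\,\pi(db)\le C(k).
\]
The variables $B_{\sigma\wedge T_n}$ are bounded below by a constant, and $C(k)\to0$ as $k\to\infty$. They are therefore uniformly integrable. It follows that $\{B_{t\wedge\sigma}\}$ is a uniformly integrable martingale and that $\bE(B_\sigma-k)^+\le C(k)$ for all $k$. In other words, the law of $B_\sigma$ precedes $\mu$ in the convex order.

If the initial law of a Brownian motion precedes $\mu$ in the convex order, then it can be stopped with law $\mu$ in such a way that the stopped process is uniformly integrable \cite{CW,O}. Applying this after $\sigma$ yields a stopping time $T\ge\sigma$ for which $X_t=B_{T\wedge t/(1-t)}$, with $X_1=B_T$, belongs to $\cM$. For this martingale $\bP(\tau\le1)\ge\bP(A)=F(s)$.
\end{proof}

The hedge is built from an Az\'ema--Yor process \cite{AY,CEO}. For pathwise inequalities of the type \eqref{AYineq} below, see also \cite{OST}.

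\begin{lemma}\label{L:hedge}
Let $f\in\cH$ and $X\in\cM$. There is a bounded predictable $\theta$ such that
\begin{equation}\label{path}
\ind_{\{\tau\le t\}}+\int_0^t\theta_r\,dX_r\le f(X_t),\qquad 0\le t\le1 .
\end{equation}
Consequently $\bP(\tau\le1)\le\mu(f)$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{path} by localising the stochastic integral, since $\bE f(X_\zeta)\le\mu(f)$ for every stopping time $\zeta\le1$. If $f(x_0)\ge1$, then \eqref{path} holds with $\theta\equiv f'_+(x_0)$. Assume from now on that $f(x_0)<1$.

We shall construct a nondecreasing convex function $u\le f$ on $\bR$, with $u(x_0)=0$ and right derivative $w$, whose tangents $\Lambda_s(x)=u(s)+w(s)(x-s)$ satisfy
\begin{equation}\label{tangent}
\Lambda_s(x)\le f(x)-1\quad\text{whenever }s\ge x_0\text{ and }x\le\xi(s).
\end{equation}
The set $\{f<1\}$ is an open interval containing $x_0$. Let $s_0=\inf\{s\ge x_0:f(\xi(s))<1\}$ and put $u=0$ on $(-\infty,s_0)$. For $x_0\le s<s_0$, the interval $[\xi(x_0),\xi(s)]$ misses $\{f<1\}$ and starts to the left of $x_0$. Hence $f\ge1$ on $(-\infty,\xi(s)]$, which is \eqref{tangent}. If $s_0=\infty$ the construction is finished.

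Otherwise define, for $s\ge s_0$,
\[
U(s)=\frac1{p(s)}\int_{s_0}^s\{1-f(\xi(r))\}\,\rho(dr),\qquad W(s)=U'(s)=\frac{U(s)+1-f(\xi(s))}{h(s)} .
\]
By \eqref{dual}, $U\le f$. Also $W(s_0)\ge0$, and we claim that $W(s_0)>f'_+(\xi(s_0))$. If $s_0>x_0$, this holds because $\xi(s_0)$ is the left endpoint of $\{f<1\}$, where $f'_+<0$. If $s_0=x_0$, it holds because $W(x_0)$ exceeds the slope of the chord of $f$ over $[\xi(x_0),x_0]$. By right continuity,
\[
s_1:=\inf\{s\ge s_0:W(s)\le f'_+(\xi(s))\}>s_0 .
\]
The functions in the identity $hW=U+1-f\circ\xi$ are continuous and locally of bounded variation. Taking Stieltjes differentials gives
\[
h\,dW=(W-f'_+\circ\xi)\,d\xi ,
\]
so $W$ is nondecreasing on $[s_0,s_1)$. Put $u=U$ on this interval. For $s\in[s_0,s_1)$, the line $\Lambda_s+1$ meets $f$ at $\xi(s)$ and has slope greater than $f'_+(\xi(s))$. This gives \eqref{tangent}.

If $s_1<\infty$, then $f'_-(\xi(s_1))\le W(s_1)\le f'_+(\xi(s_1))$. The line $1+U(s_1)+W(s_1)(x-s_1)$ therefore supports $f$ at $\xi(s_1)$. Continue $u$ linearly with slope $W(s_1)$ on $[s_1,\infty)$. Then $\Lambda_s\le f-1$ everywhere for $s\ge s_1$. This completes the construction. Since $u\le f$, the function $w$ is bounded by $\mathrm{Lip}(f)$.

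The measure $dw(S_t)$ is carried by $\{t:X_t=S_t\}$. Integration by parts thus gives $w(S_t)(X_t-S_t)=\int_0^tw(S_{r-})\,d(X-S)_r$. By convexity, $u(S_t)\ge\int_0^tw(S_{r-})\,dS_r$. Adding these relations,
\begin{equation}\label{AYineq}
\int_0^tw(S_{r-})\,dX_r\le\Lambda_{S_t}(X_t).
\end{equation}
The right hand side is always at most $u(X_t)\le f(X_t)$. At $t=\tau$ it is at most $f(X_\tau)-1$, by \eqref{tangent} and right continuity. Hence \eqref{path} holds with
\begin{equation}\label{theta}
\theta_t=w(S_{t-})\ind_{\{t\le\tau\}}+f'_+(X_\tau)\ind_{\{t>\tau\}},
\end{equation}
where after $\tau$ we use the convexity of $f$.
\end{proof}

To close the chain \eqref{chain} we use Sion's minimax theorem \cite{Si} twice. It states that $\max_y\inf_z\phi(y,z)=\inf_z\max_y\phi(y,z)$ if $y$ and $z$ range over convex subsets of topological vector spaces, the first of them compact, and the real function $\phi$ is upper semicontinuous and quasi-concave in $y$, and lower semicontinuous and quasi-convex in $z$. The second application is the reason why there is no need to randomise the threshold $s$.

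\begin{lemma}\label{L:gap}
We have $\inf_{f\in\cH}\mu(f)\le m^*$, and $m^*$ is attained by a feasible pair.
\end{lemma}

\begin{proof}
For $f\in\cC$ put
\[
v_f(s,b)=1-\frac{p(b)}{p(s)}-e_f(s,b),\qquad J_f(s)=\max_{b\in[s,\infty]}v_f(s,b)^+ .
\]
Note that $v_f(s,b)\le1-f(s)$. By \eqref{ef}, $p(s)v_f(s,b)=Q(b)-I(s)$, where
\[
I(s)=\int_{x_0}^s\{1-f(\xi(r))\}\,\rho(dr),\qquad Q(b)=I(b)-p(b)f(b).
\]
Thus $J_f$ is continuous in $s$, and $f\in\cH$ if and only if $J_f\equiv0$. For fixed $s$, the map $f\mapsto J_f(s)$ is convex, and it is continuous by \eqref{norm}.

Fix $s$ and let $\pi$ range over the sub-probability measures on $[s,\infty]$, a weakly compact convex set. The function
\[
\phi(\pi,f)=\mu(f)+\int v_f(s,b)\,\pi(db)=F_\pi(s)+\mu(f)-\int e_f(s,b)\,\pi(db)
\]
is affine and continuous in each variable. Its infimum over the cone $\cC$ is $F_\pi(s)$ if $\int e_f(s,b)\,\pi(db)\le\mu(f)$ for all $f\in\cC$, and is $-\infty$ otherwise. In the first case \eqref{ell} gives
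\[
L_{F_\pi}(k)+g(F_\pi)(s-k)^+\le C(k),\qquad L_{F_\pi}(k)\le P(k),
\]
so that $(s,F_\pi)$ is feasible. The minimax theorem therefore yields
\begin{equation}\label{first}
\inf_{f\in\cC}\{\mu(f)+J_f(s)\}\le m^*,\qquad s\ge x_0 .
\end{equation}

We next show that $J_f$ is quasi-concave. For $c\ge0$ we have $\{J_f>c\}=\{J_{f+c}>0\}$, so it is enough to prove that $\{J_f>0\}$ is an interval for every $f\in\cC$. Let $s'<s<s''$ with $J_f(s')>0$ and $J_f(s'')>0$. Choose finite $b'\ge s'$ and $b''\ge s''$ such that $Q(b')>I(s')$ and $Q(b'')>I(s'')$. Observe that $f(s'')<1$.
\begin{itemize}
\item Suppose $f(\xi(s))<1$. By convexity $f\circ\xi<1$ on $[s,s'']$. Hence $I(s)\le I(s'')<Q(b'')$.
\item Suppose $f(\xi(s))\ge1$. By convexity $f\circ\xi\ge1$ on $[s',s]$, so $I$ is nonincreasing there. As $I(b')\ge Q(b')>I(s')$, we must have $b'>s$. Moreover $I(s)\le I(s')<Q(b')$.
\end{itemize}
In both cases $J_f(s)>0$.

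We may now apply the minimax theorem to $\mu(f)+J_f(s)$ with $s\in[x_0,N]$. By \eqref{first}, for each $\varepsilon>0$ there is $f\in\cC$ with $\mu(f)+c\le m^*+\varepsilon$, where $c=\max_{[x_0,N]}J_f$. Put
\[
\tilde f(x)=f(x)+c+(x-N+1)^+ .
\]
For $s\le N$ we have $v_{\tilde f}(s,b)\le v_f(s,b)-c\le0$. For $s>N$ we have $v_{\tilde f}(s,b)\le1-\tilde f(s)\le0$. Hence $\tilde f\in\cH$ and $\mu(\tilde f)\le m^*+\varepsilon+C(N-1)$. Letting $N\to\infty$ and $\varepsilon\to0$ proves the first assertion.

For the second we may assume that $m^*>0$. Take feasible pairs $(s_n,F_{\pi_n})$ with $F_{\pi_n}(s_n)\to m^*$, where $\pi_n$ has total mass $g_n=g(F_{\pi_n})\le1$. We have $g_n\ge F_{\pi_n}(s_n)$, and \eqref{feas} at $k=x_0$ gives $g_n(s_n-x_0)\le C(x_0)$. So the sequence $s_n$ is bounded. Along a subsequence, $s_n\to s$ and $\pi_n\to\pi$ weakly on $[x_0,\infty]$, where $\pi$ is carried by $[s,\infty]$. The functions $\ell(s,b\vee s,k)$ and $(1-p(b)/p(s))^+$ are jointly continuous in $(s,b)\in[x_0,\infty)\times[x_0,\infty]$, and $g(F_\pi)\le\lim g_n$. Passing to the limit in \eqref{feas} shows that $(s,F_\pi)$ is feasible, and $F_\pi(s)=m^*$.
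\end{proof}

It remains to compute $m^*$. By \eqref{LF}, the part of \eqref{feas} with $k\ge s$ reads
\begin{equation}\label{sub}
F-KF\le C/h\quad\text{on }[s,\infty).
\end{equation}
Write $\cT\Psi$ for the right hand side of \eqref{renewal}. The operator $\cT$ is monotone, so $\Psi_n=\cT^n0$ increases with $n$. Put $\kappa=Kp/p$. By \eqref{LF} with $F=p$,
\[
h(x)p(x)(1-\kappa(x))=\int_x^\infty(x-\xi(r))^+\rho(dr),
\]
so $\kappa$ is continuous and strictly less than $1$. If $F$ is $p$-convex on $[x,\infty)$, then $F/p$ is nonincreasing and hence
\begin{equation}\label{kappa}
KF(x)\le\kappa(x)F(x).
\end{equation}

\begin{lemma}\label{L:sub}
{\rm(a)} If $F$ is $p$-convex on $[s,\infty)$ and satisfies \eqref{sub}, then $F\le\lim_n\Psi_n$ on $[s,\infty)$.

{\rm(b)} If $\Psi$ is any solution of \eqref{renewal}, then each function $F_{s,m}$ formed from $\Psi$ satisfies \eqref{sub}.
\end{lemma}

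\begin{proof}
(a) For $\varepsilon>0$, the function $H=(F-\varepsilon)^+$ is $p$-convex and vanishes beyond some $N>s$. Since $F-H=F\wedge\varepsilon$ is nonincreasing, $K(F-H)\le F-H$, and so $H$ also satisfies \eqref{sub}. By \eqref{kappa}, $KH\le qH$ with $q=\max_{[s,N]}\kappa<1$. If $\Psi_n\ge(1-q^n)H$ on $[s,\infty)$, then on the same interval
\[
\Psi_{n+1}\ge C/h+(1-q^n)KH\ge H-q^nKH\ge(1-q^{n+1})H .
\]
By induction $\lim_n\Psi_n\ge H$. Now let $\varepsilon\downarrow0$.

(b) Write $F=F_{s,m}$, fix $k\ge s$, and put $D=\cE_k\Psi-F\ge0$ on $[k,\infty)$. We claim that $D$ is nonincreasing. If not, there are $k\le y_1<y_2$ and $c>0$ with $D(y_1)<c<D(y_2)$. Define
\[
\tilde F=F\ \text{ on }[s,y_1],\qquad \tilde F=\max\{F,\ \cE_k\Psi-c\}\ \text{ on }[y_1,\infty).
\]
This function is $p$-convex on $[y_1,\infty)$. If $y_1>s$, it also agrees with $F$ on a neighbourhood of $y_1$, because $F$ is continuous there and $\cE_k\Psi$ is nonincreasing. So $\tilde F$ is $p$-convex on $[s,\infty)$. It is dominated by $\Psi$, equals $m$ at $s$, and exceeds $F$ at $y_2$. This contradicts the maximality of $F$ and proves the claim.

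It follows that $KD(k)\le D(k)$, that is,
\[
F(k)-KF(k)\le\Psi(k)-K(\cE_k\Psi)(k)=C(k)/h(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bound}]
(i) By \eqref{kappa}, the function $\bar\Psi=C/\{h(1-\kappa)\}$ satisfies $\cT\bar\Psi\le\bar\Psi$. The iterates $\cT^n\bar\Psi$ therefore decrease. A decreasing limit of $p$-convex functions is $p$-convex, so $\cE_x$ commutes with decreasing limits. By dominated convergence, $\lim_n\cT^n\bar\Psi$ solves \eqref{renewal}.

Let $\Psi$ be any solution. Monotonicity gives $\Psi_n\le\Psi$. On the other hand, the two parts of Lemma \ref{L:sub} give $\Psi(s)=F_{s,\Psi(s)}(s)\le\lim_n\Psi_n(s)$ for every $s\ge x_0$. Hence $\Psi=\lim_n\Psi_n$, and the solution is unique.

(ii) Let $(s,m)$ be admissible. Then $g(F_{s,m})<\infty$, and $F_{s,m}$ satisfies \eqref{feas} for $k<s$ by \eqref{adm} and for $k\ge s$ by Lemma \ref{L:sub}(b). Thus $m\le m^*$.

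Conversely, let $(s,F)$ be feasible and put $m=F(s)$. By Lemma \ref{L:sub}(a), $F\le\Psi$. So $m\le\Psi(s)$ and $F\le F_{s,m}$, with equality at $s$. Replacing $F$ by $F_{s,m}$ can therefore only decrease $g(F)$ and, for $k<s$, the last integral in \eqref{LF}. Hence $(s,m)$ is admissible.

Together with Lemma \ref{L:gap}, this shows that $m^*$ is the largest admissible value of $m$. Lemmas \ref{L:embed}, \ref{L:hedge} and \ref{L:gap} give \eqref{chain}, so $V=m^*$. Applying Lemma \ref{L:embed} to a maximising pair gives a continuous extremal martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hedge}]
The superhedging inequality is \eqref{path} at $t=1$, and the formula for $V$ is contained in \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:closed}]
The function $R$ is nonincreasing, possibly infinite, and satisfies $R=C/d+KR$. By induction $\Psi_n\le R$, so $\Psi\le R$. Apply the construction of Lemma \ref{L:embed} to a feasible pair $(s,F)$ with $F(s)=V$. On $A$ we have $B_\sigma=\bar B_\sigma-d$. Since $F\le\Psi$, \eqref{peak} gives, for every $y$,
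\[
V=\bP(A)\le\bP(B_\sigma\le y)+R(y+d).
\]
Integrating over $y\in(a,k)$ and using $\bE(k-B_\sigma)^+\le P(k)$ proves \eqref{closed}.

Now assume the additional hypotheses. The function $e^{x/d}\bar\mu(x)$ is nonincreasing on $[x_0,\infty)$. Hence $R$ and $G$ are finite, $R(\infty)=0$, and $e^{x/d}G(x)$ is nonincreasing on $[x_0,\infty)$. We also have
\begin{equation}\label{G}
R'=-G/d,\qquad G(x)=\bar\mu(x)+KG(x)=\bar\mu(x)+R(x)-R(x+d).
\end{equation}
As $dR/dp=G/p$, the function $R$ is $p$-convex on $[x_0,\infty)$ and so solves \eqref{renewal}. Thus $\Psi=R$, $F_{s,R(s)}=R$ on $[s,\infty)$, and $g(F_{s,R(s)})=G(s)<1$.

The function $\Delta_s(k)$ is jointly continuous, and continuously differentiable in $k$. From $R-KR=C/d$ and \eqref{G},
\begin{equation}\label{end}
\Delta_s(s)=s-x_0,\qquad\Delta_s'(s)=1-G(s)>0 .
\end{equation}
So $\Delta_{x_0}$ is negative just to the left of $x_0$. On the other hand $\Delta_s\ge P(s-d)-C(s)$ on $[s-d,s]$, which is positive for large $s$, and $\Delta_s=P\ge0$ to the left of $s-d$. It follows that $s^*$ exists and exceeds $x_0$. For the rest of the proof write $s=s^*$.

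Take $s_n\uparrow s$ with $x_0\le s_n<s$, and choose $k_n\in(s_n-d,s_n]$ with $\Delta_{s_n}(k_n)<0$. The choice $(a,k)=(s_n-d,k_n)$ shows that the infimum in \eqref{closed} is less than $R(s_n)$. It is therefore at most $R(s)$. A limit point $k^*$ of the $k_n$ satisfies $\Delta_s(k^*)=0$, and $s-d\le k^*<s$ by \eqref{end}. Since $k^*$ minimises $\Delta_s$, we have $\Delta_s'(k^*)=0$.

It remains to show that $(s,R(s))$ is admissible, for then $V\ge R(s)$. Condition \eqref{adm} consists of two inequalities. One is $\Delta_s\ge0$. The other is
\[
\Gamma(k):=\Delta_s(k)-(k-x_0)-G(s)(s-k)\ge0,\qquad k<s .
\]
By \eqref{end}, $\Gamma(s)=\Gamma'(s)=0$. The derivative $\Gamma'$ is absolutely continuous and, almost everywhere on $(s-d,s)$,
\[
\Gamma''(k)=\Delta_s''(k)=\chi(k):=\varphi(k)-G(k+d)/d .
\]
By \eqref{G}, $\chi=-G'-G/d$ almost everywhere, and this is nonnegative on $[x_0,\infty)$. On $(-\infty,x_0]$ the function $\chi$ is nondecreasing. If $\chi$ were negative at some point of $(k^*,x_0)$, it would be negative between $k^*$ and that point, and $\Delta_s$ would become negative to the right of $k^*$. Hence $\chi\ge0$ almost everywhere on $(k^*,s)$. So $\Gamma$ is convex on $[k^*,s]$, and therefore nonnegative there.

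Finally, $\Gamma-\Delta_s$ is affine with slope $G(s)-1<0$ and is nonnegative at $k^*$. Thus $\Gamma\ge\Delta_s\ge0$ on $(-\infty,k^*]$ as well, and $(s,R(s))$ is admissible.
\end{proof}

\end{document}
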